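\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Fl}{\mathscr F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\bP}{\mathbf P}
\newcommand{\ui}{\mathbf i}
\newcommand{\rS}{\mathrm S}
\newcommand{\rM}{\mathrm M}
\newcommand{\rX}{\mathrm X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\newtheorem{thm}{Theorem}[section]
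\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\title[Schur algebras with arbitrary coefficients]{Schur algebras for curves and semistable objects with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a reductive group act on a smooth variety with a good quotient. We prove that the convolution algebra built from its attracting sets acts faithfully on its polynomial representation, and we find a basis, generators and the center. In general finitely many primes have to be inverted. For torsion sheaves on a curve, semistable bundles and semistable quiver representations, the result holds over every commutative ring. This extends a theorem of Maksimau and Minets beyond characteristic zero and proves their faithfulness conjecture. We also present the Schur algebra of a curve of any genus by generators and relations over $\Z$, and extend their description of a truncated semi-cuspidal algebra from the Kronecker quiver to all quivers and stability parameters.
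\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $C$ be a smooth projective curve, and $\T_n$ the stack of torsion sheaves of length $n$ on it. Maksimau and Minets~\cite{MM} defined the \emph{curve Schur algebra} $\Sc_n^C$ as the Borel--Moore homology of the stack of such sheaves equipped with two partial flags. It acts on the cohomology of the stack of flags, which is called the \emph{polynomial representation}. Their three main theorems are as follows.
\begin{enumerate}[(i)]
\item Over a field of characteristic zero this action is faithful, and its image is generated by multiplication operators, splits and merges.
\item The subalgebra $\mathcal R_n^C$ attached to full flags is the affinized symmetric algebra $\mathfrak W_n(H^*(C))$. This is proved over $\Q$, and over any field when $C=\mathbb P^1$.
\item The semi-cuspidal KLR algebra $C(n\delta)$ of the Kronecker quiver has a Morita equivalent truncation $eC(n\delta)e$, which is the reduction of an integral form of $\Sc_n^{\mathbb P^1}$.
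\end{enumerate}
They conjectured in~\cite[\S 8.10]{MM} that the polynomial representation of the algebra in (iii) is faithful in every characteristic.

The proof of (i) restricts all classes to the fixed points of a maximal torus. In characteristic $0<p\le n$ this restriction has a kernel already on $H^*(\T_n)$, see Corollary~\ref{cor:index}. We therefore take a different route. We push classes forward from the Steinberg variety to a flag bundle, and test each Bruhat stratum against its own central torus. The argument makes no use of purity or torsion-freeness, and it is not specific to curves.

Let $G$ be a connected reductive group and $X$ a smooth $G$-variety with a good quotient. The attracting sets of cocharacters define a Schur algebra $\Sc(G,X)$ and a polynomial representation $\Pol(G,X)$, see Section~\ref{sec:general}. There we also define \emph{good} coefficient rings. All $\Z[1/N]$-algebras are good for a suitable integer $N>0$.

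\begin{thmI}[Theorems~\ref{thm:faithful} and~\ref{thm:basis}, Corollary~\ref{cor:center}, \S\ref{ss:examples}]\label{thm:A}
Over a good ring, $\Sc(G,X)$ is the subalgebra of $\End\Pol(G,X)$ generated by multiplication operators, splits and merges. Its center is $H_G^*(X)$. Every commutative ring is good when $[X/G]$ parameterizes
\begin{itemize}
\item torsion sheaves on a smooth curve, possibly with orbifold points;
\item semistable vector bundles on a smooth projective curve;
\item semistable representations of a quiver.
\end{itemize}
\end{thmI}

For torsion sheaves we can make everything explicit. Write $\bP_n=H^*(C^n,\Z)[x_1,\dots,x_n]$ and $\Lambda_n=H^*(\T_n,\Z)$, and put $\Lambda_\lambda=\bigotimes_i\Lambda_{\lambda_i}$ for a composition $\lambda$ of $n$.

\begin{thmI}[Section~\ref{sec:curves}]\label{thm:B}
Let $C$ be a smooth projective curve and $\kk$ any commutative ring.
\begin{enumerate}[(a)]
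\item The ring $\Lambda_n$ is a sublattice of $\bP_n^{\Sy_n}$ with an explicit basis. The inclusion becomes bijective over $\kk$ if and only if $n!$ is invertible in $\kk$.
\item The algebra $\Sc_n^C$ is the subalgebra of $\End(\bigoplus_\lambda\Lambda_\lambda\otimes\kk)$ generated by multiplication operators and by the reductions of the inclusions $\Lambda_{a+b}\subset\Lambda_a\otimes\Lambda_b$ and of the shuffle operators~\eqref{eq:shuffle}.
\item The local relations \textup{(R1)--(R4)} of \S\ref{ss:presentation} give a presentation of $\Sc_n^C$. Moreover, $\mathcal R_n^C\simeq\mathfrak W_n(H^*(C,\kk))$.
\end{enumerate}
\end{thmI}

\subsection{Semi-cuspidal algebras}
Let $\Gamma$ be a finite quiver, $\alpha$ a dimension vector, and $\theta$ a stability parameter with $\theta(\alpha)=0$. Let $\Sc^\theta(\alpha)$ be the quotient of the quiver Schur algebra by the idempotents of destabilizing flag types. If $\Gamma$ is acyclic, it is Morita equivalent to the $\theta$-semi-cuspidal quotient $C^\theta(\alpha)$ of the KLR algebra. Let $e$ be the sum of the idempotents of the flag types with all steps in $\ker\theta$.

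\begin{thmI}[Theorems~\ref{thm:ss} and~\ref{thm:affine}, Corollary~\ref{cor:conj}]\label{thm:C}
Let $\kk$ be any commutative ring.
\begin{enumerate}[(a)]
\item The algebra $e\Sc^\theta(\alpha)e$ is isomorphic to the Schur algebra of $\theta$-semistable representations. It is free over $\kk$ and its polynomial representation is faithful. In particular, the conjecture of Maksimau and Minets is true.
\item Let $\Gamma$ be acyclic of affine type, and $\theta$ the defect. Then $C^\theta(\alpha)$ is Morita equivalent to the Schur algebra of regular representations, that is, of torsion sheaves on an orbifold projective line.
\end{enumerate}
\end{thmI}

\subsection{Related work}
Bases obtained from the Bruhat decomposition, and faithfulness obtained from localization, are well known when $X$ is a vector space; see~\cite{VV,StW,Prz,Sau}. Schiffmann and Yang~\cite{SY} construct such bases over $\Q$ for coherent sheaves on $\mathbb P^1$. Bu and Hennecart~\cite{BH} stratify the Steinberg stacks of general smooth stacks in order to prove a Mackey formula. Our main tool, Lemma~\ref{lm:AB}, is due to Atiyah and Bott~\cite{AB}.

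The integral cohomology of $\T_n$ for $C=\mathbb P^1$ was computed in~\cite{MM2}, which corrects~\cite[\S 6]{MM}. We do not use that section. For the rational shuffle algebra of a curve see~\cite{JL}. Our Proposition~\ref{prop:lattice} is a version of Bifet's decomposition of Quot schemes~\cite{Bif}. Our relations are modelled on the affine webs of Song and Wang~\cite{SoW} and of Davidson, Kujawa and Muth~\cite{DKM}. The latter authors expected a connection with $\Sc_n^{\mathbb P^1}$. Related integral forms were defined algebraically by Lai and Minets~\cite{LM}. Quotients by destabilizing idempotents were studied by Webster~\cite{Web}, and Lemma~\ref{lm:HN} is the tautological presentation of Franzen and Reineke~\cite{FR}.

Two limitations should be mentioned. The stack of all coherent sheaves of a given positive rank has no good quotient, so it is not covered. Also, the Morita equivalence of Theorem~\ref{thm:C}(b) fails for general $\theta$, see Remark~\ref{rmq:notfull}.

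\subsection{Organization of paper}
Section~\ref{sec:general} contains the general theory. In Section~\ref{sec:curves} we compute the lattice $\Lambda_n$ and the relations of $\Sc_n^C$. Section~\ref{sec:quivers} treats quivers.

\subsubsection*{Notations}
Varieties are complex and separated, and may have components of different dimensions. The coefficient ring $\kk$ is commutative. We write $H_*^G$ for equivariant Borel--Moore homology, and identify it with $H^*_G$ for smooth varieties. Convolution is as in~\cite[\S 2.7]{CG}. Tensor products, permutations and centers are understood with Koszul signs.

\section{Convolution algebras of attracting sets}\label{sec:general}

\subsection{Attracting sets}
Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$. Let $X$ be a smooth $G$-variety which admits a $G$-invariant affine morphism $X\to\bar X$ to a variety, for example a good quotient.

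Fix a finite $W$-stable set $\Phi=-\Phi$ of non-zero characters of $T$ which contains the roots. A \emph{flat} is the identity component of the common kernel of a subset of $\Phi$. We assume that $\Phi$ is \emph{adapted} to $X$, in the following sense. For each $x\in X$, the identity component of the stabilizer of $x$ in $T$ is a flat, and its weights in the tangent space at $x$ are restrictions of elements of $\Phi\cup\{0\}$. This holds if $X$ is covered by $T$-stable open sets which embed into representations with weights in $\Phi\cup\{0\}$. In particular, adapted sets always exist.

A cocharacter $\lambda$ of $T$ defines a parabolic subgroup $P_\lambda$, whose Lie algebra $\fp_\lambda$ is the $\lambda$-non-negative part of $\mathfrak g$. Let $L_\lambda$ be its Levi subgroup, $W_\lambda$ the Weyl group of $L_\lambda$, and
\[
X_\lambda=\{x\in X:\ \lim_{t\to0}\lambda(t)x\text{ exists}\}.
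\]
For two cocharacters $\mu,\lambda$, let $A_{\mu\lambda}$ be the smallest flat containing their images. It is central in $L_\mu\cap L_\lambda$. Since $\Phi$ is adapted, its fixed locus $F_{\mu\lambda}\subset X$ is the common fixed locus of $\mu$ and $\lambda$. Put
\[
H_{\mu\lambda}=H^*_{L_\mu\cap L_\lambda}(F_{\mu\lambda}),\qquad A_\lambda=A_{\lambda\lambda},\qquad H_\lambda=H_{\lambda\lambda}.
\]
We say that $\nu$ lies \emph{between} $\mu$ and $\lambda$ if, for every $\chi\in\Phi$, the sign of $\langle\chi,\nu\rangle$ lies weakly between the signs of $\langle\chi,\mu\rangle$ and $\langle\chi,\lambda\rangle$. Signs take values in $\{-1,0,1\}$.

\begin{lm}\label{lm:BB}\leavevmode
\begin{enumerate}[(a)]
\item The set $X_\lambda$ is closed and $P_\lambda$-stable. The intersection $X_\mu\cap X_\lambda$ is smooth, and restriction gives $H^*_{P_\mu\cap P_\lambda}(X_\mu\cap X_\lambda)\simeq H_{\mu\lambda}$. Its tangent space at $x\in F_{\mu\lambda}$ is the sum of the weight spaces of $T_xX$ on which both $\mu$ and $\lambda$ are non-negative.
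\item Let $\nu$ lie between $\mu$ and $\lambda$. Then $A_\nu\subset A_{\mu\lambda}$, $P_\mu\cap P_\lambda\subset P_\nu$, and $\fp_\nu=(\fp_\mu\cap\fp_\nu)+(\fp_\nu\cap\fp_\lambda)$. Moreover, $X_\mu\cap X_\lambda$ is the transverse intersection of $X_\mu\cap X_\nu$ and $X_\nu\cap X_\lambda$ inside $X_\nu$.
\end{enumerate}
\end{lm}
\begin{proof}
The preimage of an affine open subset of $\bar X$ is affine, and contains the closures of its orbits. Embed it as a closed subvariety into a representation of $G$. There $X_\lambda$ is cut out by the $\lambda$-non-negative subspace. Hence $X_\lambda$ is closed and $P_\lambda$-stable, and $\lambda$ contracts it $L_\lambda$-equivariantly onto the fixed locus. By~\cite{BB} it is smooth, and its tangent space at a fixed point is the non-negative part of $T_xX$. Now repeat this with $(L_\lambda,X_\lambda,\mu)$ in place of $(G,X,\lambda)$. Since $P_\mu\cap P_\lambda$ is a unipotent extension of $L_\mu\cap L_\lambda$, we obtain (a). We also see that every non-empty closed $T$-stable subset of $X_\mu\cap X_\lambda$ meets $F_{\mu\lambda}$.

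In (b), if $\chi\in\Phi$ is non-negative on $\mu$ and $\lambda$, then it is non-negative on $\nu$. If it is non-negative on $\nu$, then it is non-negative on $\mu$ or on $\lambda$. This proves the statements about groups. The variety $X_\mu\cap X_\nu\cap X_\lambda$ is smooth by the argument above. It is closed in $X_\mu\cap X_\lambda$, contains $F_{\mu\lambda}$, and has the same tangent spaces as $X_\mu\cap X_\lambda$ along $F_{\mu\lambda}$. Every component of $X_\mu\cap X_\lambda$ meets $F_{\mu\lambda}$, so the two varieties coincide. Finally, the locus where transversality fails is closed, $T$-stable and disjoint from $F_{\mu\lambda}$. It is therefore empty.
\end{proof}

\subsection{Schur algebras}
The \emph{face} of $\lambda$ is the collection of signs of $\langle\chi,\lambda\rangle$, $\chi\in\Phi$. We say that $\nu$ \emph{refines} $\lambda$ if $\lambda$ lies between $\nu$ and $0$. In this case $P_\nu\subset P_\lambda$ and $X_\nu\subset X_\lambda$ by Lemma~\ref{lm:BB}(b). In particular, all objects defined above depend only on faces. Put
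\[
\Fl_\lambda=G/P_\lambda,\qquad Y_\lambda=G\times_{P_\lambda}X_\lambda\subset\Fl_\lambda\times X,\qquad Z_{\mu\lambda}=Y_\mu\times_XY_\lambda.
\]
The variety $Y_\lambda$ is smooth and proper over $X$. For $w\in W$, the map $gP_{w\lambda}\mapsto gwP_\lambda$ identifies $Y_{w\lambda}$ with $Y_\lambda$, and it is the identity if $w$ fixes the face of $\lambda$. We use these identifications without comment. Let $\Comp$ be the finite set of $W$-orbits of faces.

\begin{defi}
The \emph{Schur algebra} and its \emph{polynomial representation} are
\[
\Sc(G,X)=\bigoplus_{\mu,\lambda\in\Comp}\Sc_{\mu\lambda},\quad \Sc_{\mu\lambda}=H_*^G(Z_{\mu\lambda}),\qquad
\Pol(G,X)=\bigoplus_{\lambda\in\Comp}H_G^*(Y_\lambda)=\bigoplus_{\lambda\in\Comp}H_\lambda.
\]
The product and the action are given by convolution. We write $e_\lambda$ for the unit of $\Sc_{\lambda\lambda}$.
\end{defi}

For two faces $\mu,\lambda$, let $\Omega_{\mu\lambda}\subset\Fl_\mu\times\Fl_\lambda$ be the $G$-orbit of the base point. Its preimage in $Z_{\mu\lambda}$ is the smooth variety
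\[
Z^\circ_{\mu\lambda}=G\times_{P_\mu\cap P_\lambda}(X_\mu\cap X_\lambda),\qquad H_*^G(Z^\circ_{\mu\lambda})=H_{\mu\lambda}.
\]
By the Bruhat decomposition, $Z_{\mu\lambda}$ is the disjoint union of the $Z^\circ_{\mu,w\lambda}$ for $w\in W_\mu\backslash W/W_\lambda$.

If $\nu$ refines $\lambda$, then $Z^\circ_{\nu\lambda}$ and $Z^\circ_{\lambda\nu}$ are closed and isomorphic to $Y_\nu$. Their fundamental classes are the \emph{split} $\rS_\lambda^\nu\in\Sc_{\nu\lambda}$ and the \emph{merge} $\rM_\nu^\lambda\in\Sc_{\lambda\nu}$. They act by pullback and pushforward along $Y_\nu\to Y_\lambda$. The diagonal gives a homomorphism $H_\lambda\to\Sc_{\lambda\lambda}$, whose image acts by multiplication operators.

\subsection{Polynomial representation}
\begin{defi}
The ring $\kk$ is \emph{good} if the following two conditions hold.
\begin{enumerate}[(G1)]
\item The ring $H_G^*(\mathrm{pt},\kk)$ is concentrated in even degrees.
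\item Every non-zero restriction of an element of $\Phi$ to a flat has the form $m\chi$, where $\chi$ is a primitive character of the flat and the integer $m$ is invertible in $\kk$.
\end{enumerate}
\end{defi}
Condition (G1) holds if $|W|$ is invertible, and (G2) involves finitely many integers. In the rest of this section $\kk$ is good.

\begin{lm}[{cf.~\cite[Proposition 13.4]{AB}}]\label{lm:AB}
Let a connected group $L$ act on a variety $F$, and let $A\subset L$ be a central torus which acts trivially. Let $N$ be an equivariant vector bundle on $F$. Assume that each weight of $A$ in $N$ has the form $m\chi$, with $\chi$ primitive and $m$ invertible in $\kk$. Then the Euler class of $N$ is not a zero divisor in $H_L^*(F)$.
\end{lm}
\begin{proof}
We may assume that $N$ has constant rank $r$ and a single weight $m\chi$. Complete $t_1=\chi$ to a basis $t_1,\dots,t_d$ of the character lattice of $A$. The multiplication $A\times L\to L$ has a section, so it induces an injective ring homomorphism $H_L^*(F)\to H_L^*(F)[t_1,\dots,t_d]$. The Euler class goes to $\sum_ic_i(N)(mt_1)^{r-i}$. This is a polynomial in $t_1$ with invertible leading coefficient.
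\end{proof}

Consider the closed embedding $j\colon Z_{\mu\lambda}\hookrightarrow Y_\mu\times\Fl_\lambda$. For a closed $G$-stable subset $D\subset\Fl_\mu\times\Fl_\lambda$, let $Z_D\subset Z_{\mu\lambda}$ be its preimage.

\begin{prop}\label{prop:inj}
The map $j_*\colon H_*^G(Z_D)\to H_G^*(Y_\mu\times\Fl_\lambda)$ is injective. If the orbit $\Omega_{\mu,w\lambda}$ is open in $D$, with complement $D'$, then the following sequence is exact:
\begin{equation}\label{eq:ses}
0\to H_*^G(Z_{D'})\to H_*^G(Z_D)\to H_{\mu,w\lambda}\to0.
\end{equation}
\end{prop}
\begin{proof}
We use induction on the number of orbits in $D$. Choose an open orbit. After replacing $\lambda$ by a conjugate, we may assume that it is $\Omega_{\mu\lambda}$. Then $Z^\circ_{\mu\lambda}$ is a smooth closed subvariety of $(Y_\mu\times\Fl_\lambda)\setminus Z_{D'}$. Let $N$ be its normal bundle. For $z\in H_*^G(Z_D)$, the self-intersection formula gives
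\[
(j_*z)|_{Z^\circ_{\mu\lambda}}=\mathrm{eu}(N)\cdot z|_{Z^\circ_{\mu\lambda}}\in H_{\mu\lambda}.
\]
The fiber of $N$ at $x\in F_{\mu\lambda}$ is an extension of $\mathfrak g/(\fp_\mu+\fp_\lambda)$ by $T_xX_\mu/T_x(X_\mu\cap X_\lambda)$. All weights of $A_{\mu\lambda}$ in these two spaces are restrictions of elements of $\Phi$, and they are negative on $\lambda$. By (G2) and Lemma~\ref{lm:AB}, the Euler class $\mathrm{eu}(N)$ is not a zero divisor.

Thus $j_*z=0$ implies $z|_{Z^\circ_{\mu\lambda}}=0$. Then $z$ comes from $Z_{D'}$, and vanishes by induction. The first map in~\eqref{eq:ses} is injective because its composition with $j_*$ is. Hence the long exact sequence in Borel--Moore homology reduces to~\eqref{eq:ses}.
\end{proof}

\begin{thm}\label{thm:faithful}
The action of $\Sc(G,X)$ on $\Pol(G,X)$ is faithful. More precisely, if $z\in\Sc_{\mu\lambda}$ annihilates the image of $H_G^*(\Fl_\lambda)\to H_\lambda$, then $z=0$.
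\end{thm}
\begin{proof}
Let $p\colon Y_\mu\times\Fl_\lambda\to Y_\mu$ be the projection. By the projection formula, $z$ sends the image of $b\in H_G^*(\Fl_\lambda)$ to $p_*(j_*z\cdot b)$.

The Serre spectral sequence for $H_G^*(\Fl_\lambda)$ degenerates by (G1). Choose homogeneous classes $b_1,\dots,b_r\in H_G^*(\Fl_\lambda)$ which restrict to a basis of $H^*(\Fl_\lambda)$. By the Leray--Hirsch theorem, $j_*z=\sum_iz_ib_i$ for some $z_i\in H_\mu$. The assumption says that
\[
\sum_iz_i\int_{\Fl_\lambda}b_ib_l=0\qquad\text{for all }l.
\]
The matrix of integrals has entries in $H_G^*(\mathrm{pt})$. By Poincar\'e duality its determinant has degree zero. So it equals the determinant of the non-equivariant intersection form, which is a unit. Hence $j_*z=0$, and $z=0$ by Proposition~\ref{prop:inj}.
\end{proof}

\begin{rmq}
Neither (G1) nor (G2) can be omitted. Let $G=PGL_2$, $X=\mathrm{pt}$ and $\kk=\mathbb F_2$. Then $H_G^*(\mathrm{pt})\to H_T^*(\mathrm{pt})$ is onto, so the merge acts by zero by the projection formula. Here only (G1) fails. Next, let $\mathbb G_m$ act on $\mathbb A^1$ with weight $p$, and let $\kk=\mathbb F_p$. Then the merge along $\{0\}\subset\mathbb A^1$ acts by zero. Here only (G2) fails.
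\end{rmq}

\subsection{Basis}
We say that $z\in\Sc_{\mu\lambda}$ has \emph{leading term} $f\in H_{\mu\lambda}$ at $(\mu,\lambda)$ if it comes from a class on the preimage of $\overline{\Omega}_{\mu\lambda}$ whose restriction to $Z^\circ_{\mu\lambda}$ is $f$.

\begin{lm}\label{lm:leading}
Let $\nu$ lie between $\mu$ and $\lambda$. Suppose that $z$ has leading term $f$ at $(\mu,\nu)$, and $z'$ has leading term $f'$ at $(\nu,\lambda)$. Then $zz'$ has leading term $f|_{F_{\mu\lambda}}\cdot f'|_{F_{\mu\lambda}}$ at $(\mu,\lambda)$.
\end{lm}
\begin{proof}
The variety $B=\overline\Omega_{\mu\nu}\times_{\Fl_\nu}\overline\Omega_{\nu\lambda}$ is irreducible, since it is a bundle over $\Fl_\nu$ whose fiber is a product of two Schubert varieties. By Lemma~\ref{lm:BB}(b), the orbit $O$ of its base point has dimension $\dim B$ and projects isomorphically onto $\Omega_{\mu\lambda}$. Hence $B$ projects into $\overline\Omega_{\mu\lambda}$. The orbit $O$ is dense in the preimage of $\Omega_{\mu\lambda}$, and it is closed there because it is the image of a section. So it is the whole preimage.

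To compute $zz'$, we intersect the pullbacks of $z$ and $z'$ in $Y_\mu\times Y_\nu\times Y_\lambda$ and push forward. By the previous paragraph, the result is supported over $\overline\Omega_{\mu\lambda}$. Over $\Omega_{\mu\lambda}$, the two supports meet along
\[
G\times_{P_\mu\cap P_\lambda}(X_\mu\cap X_\nu\cap X_\lambda)\simeq Z^\circ_{\mu\lambda}.
\]
Near this locus they coincide with the smooth varieties $Z^\circ_{\mu\nu}\times Y_\lambda$ and $Y_\mu\times Z^\circ_{\nu\lambda}$. It remains to see that these are transverse, or equivalently that the maps $Z^\circ_{\mu\nu}\to Y_\nu\leftarrow Z^\circ_{\nu\lambda}$ are transverse. Both sources are submersive over $\Fl_\nu$, and transversality along the fiber $X_\nu$ follows from Lemma~\ref{lm:BB}(b).
\end{proof}

A \emph{gallery} for $(\mu,\lambda)$ is a sequence of faces $\mu=\nu_0,\dots,\nu_r=\lambda$ with a marked term $\nu_s$, such that
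\begin{itemize}
\item of any two consecutive faces, one refines the other;
\item for each $\chi\in\Phi$, the sign of $\langle\chi,\nu_i\rangle$ is monotone in $i$;
\item $A_{\nu_s}=A_{\mu\lambda}$, and hence $H_{\nu_s}=H_{\mu\lambda}$.
\end{itemize}
For example, one can take the faces met by the line segment from $\mu$ to $\lambda$, and mark the face of a general point. Further, let $\nu$ lie between $\mu$ and $\lambda$, with $A_\nu=A_{\mu\lambda}$. Then the two segments from $\mu$ to $\nu$ and from $\nu$ to $\lambda$ give a gallery marked at $\nu$.

Given a gallery and $f\in H_{\mu\lambda}$, let $\Psi_{\mu\lambda}^f\in\Sc_{\mu\lambda}$ be the product of the corresponding splits and merges, with $f$ inserted at the marked term.

\begin{thm}\label{thm:basis}
For any choice of galleries, the following map is bijective:
\[
\bigoplus_{w\in W_\mu\backslash W/W_\lambda}H_{\mu,w\lambda}\to\Sc_{\mu\lambda},\qquad (f_w)\mapsto\sum_w\Psi^{f_w}_{\mu,w\lambda}.
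\]
In particular, $\Sc(G,X)$ is generated by splits, merges and the rings $H_\lambda$.
\end{thm}
\begin{proof}
Splits and merges have leading term $1$, and in a gallery $\nu_i$ lies between $\nu_0$ and $\nu_{i+1}$. By Lemma~\ref{lm:leading}, the element $\Psi^f_{\mu,w\lambda}$ has leading term $f$ at $(\mu,w\lambda)$. Now apply~\eqref{eq:ses}.
\end{proof}

\begin{corr}\label{cor:center}
The center of $\Sc(G,X)$ is $H_G^*(X)$.
\end{corr}
\begin{proof}
Convolution is $H_G^*(X)$-linear and $\Sc_{00}=H_0=H_G^*(X)$, so this ring embeds into the center. It suffices to show that a central element $z$ with $ze_0=0$ vanishes. Such $z$ annihilates $1\in H_0$. This vector generates $\Pol(G,X)$, because $f\rS_0^\lambda\cdot1=f$ for $f\in H_\lambda$. Hence $z=0$ by Theorem~\ref{thm:faithful}.
\end{proof}

\subsection{Hereditary categories}\label{ss:examples}
Suppose that $G\subset GL_n$ is a group of block diagonal matrices, and that the set $\Phi=\{x_i-x_j:i\ne j\}$ of roots of $GL_n$ is adapted to $X$. A flat then consists of the diagonal matrices which are constant on the parts of a set partition of $\{1,\dots,n\}$. The restriction of $x_i-x_j$ to a flat is zero or primitive, and $H_G^*(\mathrm{pt},\Z)$ is a polynomial ring in Chern classes. Therefore \emph{every ring is good}. Faces are ordered set partitions. We list their parts by decreasing value of $\lambda$, so that $P_\lambda$ stabilizes the corresponding coordinate flag.

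The following three examples are of this kind, which completes the proof of Theorem~\ref{thm:A}. In each of them, the limit under $\lambda$ is an associated graded object, and $[Y_\lambda/G]$ is the stack of flags of type $\lambda$ in the relevant abelian category.

\begin{exe}[Torsion sheaves]
Let $C$ be a smooth curve. Let $\mathcal A$ be either $\mathcal O_C$ or, in the orbifold case, a sheaf of hereditary orders on $C$. Let $X$ parameterize torsion $\mathcal A$-modules $\mathcal E$ with an isomorphism $H^0(\mathcal E)\simeq\C^n$. Consider the support map $X\to S^nC$. For $U\subset C$ affine, the preimage of $S^nU$ is the scheme of algebra homomorphisms $\mathcal A(U)\to\End(\C^n)$. It is closed in a sum of copies of $\mathfrak{gl}_n$, and it is smooth because $\operatorname{Ext}^2$ vanishes. For $\mathcal A=\mathcal O_C$ we get the variety $Q_n$ of~\cite{MM}, and $\Sc(GL_n,Q_n)=\Sc_n^C$.
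\end{exe}

\begin{exe}[Semistable bundles]
Let $C$ be projective. Fix a rank, a degree, and $m\gg0$. Let $X$ be the open subset of the Quot scheme which parameterizes semistable bundles $\mathcal E$ with an isomorphism $H^0(\mathcal E(m))\simeq\C^n$. It is smooth and has a good quotient~\cite{LP}. The stabilizer of a point in $T$ is the group of units of the algebra of diagonal matrices lying in $\End(\mathcal E)$, so it is a flat. This flat decomposes both $\mathcal E$ and $\mathcal K=\ker(\mathcal O(-m)^n\to\mathcal E)$ into summands of weights $x_i$. Its weights in the tangent space $\operatorname{Hom}(\mathcal K,\mathcal E)$ thus have the form $x_i-x_j$.
\end{exe}

\begin{exe}[Quivers]
Let $E_\alpha$ be the space of representations of a quiver of dimension $\alpha$, acted upon by $G_\alpha=\prod_iGL_{\alpha_i}\subset GL_{|\alpha|}$. Its weights lie in $\Phi\cup\{0\}$. We may take for $X$ either $E_\alpha$, or the semistable locus $E_\alpha^\sst$, which has a good quotient by~\cite{King}. In both cases $\Comp$ is the set of compositions of $\alpha$ into non-zero dimension vectors.
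\end{exe}

\section{Integral Schur algebra of a curve}\label{sec:curves}
In this section $C$ is smooth, projective and connected.

\subsection{Cohomology of $\T_n$}
Merges define an associative product $*$ on $\bigoplus_n\Lambda_n$, where $\Lambda_n=H^*(\T_n,\Z)$. Let $V_n$ be the vector bundle on $\T_n$ with fiber $H^0(\mathcal E)$, and $\omega_n$ its top Chern class. We omit the index when it is clear. By the projection formula,
\begin{equation}\label{eq:omega}
\omega\cdot(f*g)=\omega f*\omega g.
\end{equation}
Put $\Sigma_n=H^*(S^nC,\Z)$. By Macdonald's theorem~\cite{Mac}, this group is free, and pullback identifies it with the subring of $H^*(C^n,\Z)$ generated by the classes $\xi_h=\sum_i\mathrm{pr}_i^*h$ for $h\in H^{>0}(C,\Z)$. We map $\Sigma_n$ to $\Lambda_n$ by pullback along the support map.

\begin{prop}\label{prop:lattice}
The following map is bijective:
\[
\bigoplus_{n_0+n_1+\dots=n}\Sigma_{n_0}\otimes\Sigma_{n_1}\otimes\cdots\to\Lambda_n,\qquad
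f_0\otimes f_1\otimes f_2\otimes\cdots\mapsto f_0*\omega f_1*\omega^2f_2*\cdots.
\]
\end{prop}
\begin{proof}
The total space of $V_n$ parameterizes pairs $(\mathcal E,s)$ with $s\in H^0(\mathcal E)$, and its cohomology is $\Lambda_n$. Stratify it by the length $a$ of the subsheaf generated by $s$. Let $\widetilde V_a$ be the smooth stack of triples $(\mathcal E',\mathcal E,s)$, where $\mathcal E'\subset\mathcal E$ has length $a$ and $s\in H^0(\mathcal E')$. The forgetful map $\rho_a\colon\widetilde V_a\to V_n$ is proper, and its image is the union of the strata of index at most $a$.

The preimage of the $a$-th stratum is the open substack $U_a$ where $s$ generates $\mathcal E'$. It maps to the stratum properly and bijectively, so the two have the same Borel--Moore homology. The stack of extensions is a vector bundle stack over $\T_a\times\T_{n-a}$, and pairs $(\mathcal E',s)$ with $s$ a generator form $S^aC$. Hence $H^*(U_a,\Z)=\Sigma_a\otimes\Lambda_{n-a}$. Each class $f\otimes g$ extends to $\widetilde V_a$ by means of the support of $\mathcal E'$. The maps $\rho_{a*}$ therefore split the long exact sequences of the stratification.

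Now $\widetilde V_a$ is a subbundle of the pullback of $V_n$ to the stack of flags, with quotient $V_{n-a}$. So $\rho_{a*}(f\otimes g)=f*\omega g$, and we have an isomorphism
\[
\bigoplus_{a=0}^n\Sigma_a\otimes\Lambda_{n-a}\xrightarrow{\ \sim\ }\Lambda_n,\qquad f\otimes g\mapsto f*\omega g.
\]
Iterate this, using~\eqref{eq:omega}. After $l$ steps, the remaining factors $\omega^l\Lambda_m$ with $m>0$ lie in degrees at least $2l$. Hence the process terminates in each degree.
\end{proof}

Thus $\Lambda_n$ is free. By the K\"unneth formula and Theorem~\ref{thm:basis}, we have $H_\lambda=\Lambda_\lambda\otimes\kk$ and
\begin{equation}\label{eq:rank}
\Sc_{\mu\lambda}\simeq\kk\otimes\bigoplus_{(n_{ij})}\bigotimes_{i,j}\Lambda_{n_{ij}},
\end{equation}
where $(n_{ij})$ runs over matrices of non-negative integers with row sums $\mu$ and column sums $\lambda$. In particular, both $\Sc_n^C$ and its polynomial representation are obtained from $\Z$ by base change.

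We recall two facts about rational coefficients. Pullback along the direct sum map $\T_1^n\to\T_n$ identifies $\Lambda_n\otimes\Q$ with $\bP_n^{\Sy_n}\otimes\Q$, see~\cite{Hei} and~\cite[\S 3.2]{MM}. Under this identification splits are inclusions, and by~\cite[\S 4.6]{MM}
\begin{equation}\label{eq:shuffle}
f*g=\sum_{w\in\Sy_{a+b}/(\Sy_a\times\Sy_b)}w\Bigl((f\otimes g)\prod_{i\le a<j}\Bigl(1+\frac{\Delta_{ij}}{x_j-x_i}\Bigr)\Bigr),\qquad f\in\Lambda_a,\ g\in\Lambda_b,
\end{equation}
where $\Delta_{ij}$ is the class of the $(i,j)$-diagonal. Being torsion-free, $\Lambda_n$ is a subring of $\bP_n^{\Sy_n}$, and $\omega_n=x_1\cdots x_n$. Together with Theorem~\ref{thm:A}, this proves Theorem~\ref{thm:B}(b).

Let $c\in H^2(C,\Z)$ be the class of a point, let $1_m$ be the unit of $\Lambda_m$, and fix an ordered basis of $H^1(C,\Z)$.

\begin{lm}\label{lm:Sigma}
We have $\Sigma_a*\Sigma_b\subset\Sigma_{a+b}$. The products $1_m*h_1*\dots*h_s*c^{*r}$, where $m+s+r=n$ and $h_1<\dots<h_s$ are basis elements of $H^1(C,\Z)$, form a basis of $\Sigma_n$.
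\end{lm}
\begin{proof}
If $f$ and $g$ do not involve the variables $x_i$, then the terms of negative degree in these variables cancel in~\eqref{eq:shuffle}, because the result is a polynomial. On such classes, $*$ is thus the ordinary shuffle product. It is supercommutative, and $1_a*1_b=\binom{a+b}{a}1_{a+b}$. For arbitrary homogeneous $h,h_i\in H^{>0}(C,\Z)$, put $[h_1,\dots,h_r]=1_{n-r}*h_1*\dots*h_r$, read as $0$ if $r>n$. Then
\[
\xi_h\cdot[h_1,\dots,h_r]=[h,h_1,\dots,h_r]+\sum_i\pm[h_1,\dots,hh_i,\dots,h_r].
\]
By induction on $r$, these brackets span the ring generated by the $\xi_h$, which is $\Sigma_n$. This gives the first claim, and shows that the listed products span. They are linearly independent, since each is $r!$ times the orbit sum of a different monomial.
\end{proof}

Proposition~\ref{prop:lattice} and Lemma~\ref{lm:Sigma} provide an explicit basis of $\Lambda_n$.

\begin{corr}\label{cor:index}
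The map $\Lambda_n\otimes\kk\to\bP_n^{\Sy_n}\otimes\kk$ is bijective if and only if $n!$ is invertible in $\kk$. Over a field of characteristic $0<p\le n$ it is neither injective nor surjective.
\end{corr}
\begin{proof}
The signed orbit sums of monomials without a repeated odd tensor factor form a basis of $\bP_n^{\Sy_n}$. Consider a basis element $f_0*\omega f_1*\cdots$ of $\Lambda_n$, in which $f_l$ contains $r_l$ factors $c$. Its component of top degree in the $x_i$ is $\prod_lr_l!$ times an orbit sum, and each orbit sum arises exactly once. So in each cohomological degree the inclusion has a triangular square matrix with diagonal entries $\pm\prod_lr_l!$. All of them divide $n!$, and the entry of $c^{*n}$ is $n!$.
\end{proof}

\subsection{Diagrammatic presentation}\label{ss:presentation}
Let $\mathcal W$ be the $\kk$-linear strict monoidal supercategory whose objects are sequences of positive integers, with generating morphisms
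\[
\rM_{a,b}\colon(a,b)\to(a+b),\qquad\rS_{a,b}\colon(a+b)\to(a,b),\qquad\rX_{a,b}\colon(a,b)\to(b,a)
\]
of degree $0$, and \emph{coupons} $\omega_a$ and $f\in\Sigma_a$ in $\End(a)$ of their cohomological degrees. Strands of thickness $0$ are erased. The relations are as follows.
\begin{enumerate}[(R1)]
\item The crossings satisfy $\rX_{b,a}\rX_{a,b}=\id$ and the braid relation. Splits, merges and the coupons $f\in\Sigma_a$ slide through crossings.
\item Merges and splits are associative, $\rM_{b,a}\rX_{a,b}=\rM_{a,b}$, $\rX_{a,b}\rS_{a,b}=\rS_{b,a}$, and
\[
\rS_{a',b'}\rM_{a,b}=\sum_{\substack{p+q=a,\ r+s=b\\p+r=a',\ q+s=b'}}(\rM_{p,r}\otimes\rM_{q,s})(\id_p\otimes\rX_{q,r}\otimes\id_s)(\rS_{p,q}\otimes\rS_{r,s}).
\]
\item The coupons define a ring homomorphism $\Sigma_a[\omega_a]\to\End(a)$. For $f\in\Sigma_a$, $g\in\Sigma_b$ and $u\in\Sigma_{a+b}[\omega_{a+b}]$,
\[
\rM_{a,b}(f\otimes g)\rS_{a,b}=f*g,\qquad\rS_{a,b}u=u'\rS_{a,b},\qquad u\rM_{a,b}=\rM_{a,b}u'.
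\]
Here $u\mapsto u'$ is pullback along $S^aC\times S^bC\to S^{a+b}C$, extended by $\omega_{a+b}\mapsto\omega_a\otimes\omega_b$.
\item Let $D_t\in\Sigma_t\otimes\Sigma_t$ be the class of the diagonal of $S^tC$, placed on the two outer strands. Then
\begin{multline*}
(\id_b\otimes\omega_a)\rX_{a,b}=\sum_{t=0}^{\min(a,b)}(\rM_{t,b-t}\otimes\rM_{a-t,t})\,D_t\\
\circ\bigl(\id_t\otimes\rX_{a-t,b-t}(\omega_{a-t}\otimes\id_{b-t})\otimes\id_t\bigr)(\rS_{t,a-t}\otimes\rS_{b-t,t}).
\end{multline*}
\end{enumerate}

\begin{thm}\label{thm:presentation}
For every ring $\kk$, there is an isomorphism of algebras $\bigoplus_{\lambda,\mu}\operatorname{Hom}_{\mathcal W}(\lambda,\mu)\simeq\Sc_n^C$, where $\lambda$ and $\mu$ run over the compositions of $n$. It preserves splits, merges and coupons.
\end{thm}

We prepare the proof by a computation on $\bP_n\otimes\Q$. Let $\tau_i+1$ be the merge of the strands $i$ and $i+1$, followed by their split. By~\eqref{eq:shuffle}, we have $\tau_i=s_i-\Delta_{i,i+1}(x_i-x_{i+1})^{-1}(1-s_i)$. By~\cite[\S 5.3]{MM}, see also~\cite{Sav}, these operators define an action $w\mapsto\tau_w$ of $\Sy_n$, and
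\begin{equation}\label{eq:wreath}
\tau_if=s_i(f)\tau_i\quad(f\in H^*(C^n)),\qquad\tau_ix_j=x_{s_i(j)}\tau_i-(\delta_{i,j}-\delta_{i+1,j})\Delta_{i,i+1}.
\end{equation}
By definition, $\mathfrak W_n(H^*(C,\kk))$ is generated by $\bP_n\otimes\kk$ and $\kk\Sy_n$ subject to~\eqref{eq:wreath}.

Put $r_{ij}=\Delta_{ij}\tau_{(ij)}$ and $z_i=x_i-\sum_{j<i}r_{ij}$. Relations~\eqref{eq:wreath} give $\tau_wz_i=z_{w(i)}\tau_w$. For disjoint sets of indices $I=\{i_1,\dots,i_a\}$ and $J$, define
\[
\omega(I|J)=\prod_{p=1}^a\Bigl(z_{i_p}+\sum_{j\in J\cup\{i_1,\dots,i_{p-1}\}}r_{i_pj}\Bigr).
\]
A suitable $\tau_w$ conjugates the factors to $x_{|J|+1},\dots,x_{|J|+a}$. Hence the factors commute. Since $x_ix_{i+1}$ commutes with $\tau_i$, the product does not depend on the numbering of $I$. A \emph{matching} is an injective map $m\colon I_m\to J$ defined on a subset $I_m\subset I$. We write $r_m=\prod_{i\in I_m}r_{i,m(i)}$.

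\begin{lm}\label{lm:matching}
For pairwise disjoint sets $I,J,L$ we have
\[
\omega(I|J\cup L)=\sum_mr_m\,\omega(I\setminus I_m|I_m\cup L),
\]
where $m$ runs over all matchings from $I$ to $J$.
\end{lm}
\begin{proof}
We use induction on $|I|$. Write $I=I'\sqcup\{o\}$, and let $u=\omega(\{o\}|I'\cup J\cup L)$. This element commutes with $r_{ij}$ for $i\in I'$ and $j\in J$, because $x_l$ commutes with $r_{ij}$ whenever $i,j<l$. By induction, the left hand side equals
\[
\sum_{m'}r_{m'}\,u\,\omega(I'\setminus I_{m'}|I_{m'}\cup L),\qquad u=\omega(\{o\}|I'\cup L)+\sum_{j\in J}r_{oj},
\]
where $m'$ runs over matchings from $I'$ to $J$. The first summand of $u$ produces the required terms with $o\notin I_m$.

Consider the summand $r_{oj}$. If $j$ is not in the image of $m'$, extend $m'$ to a matching $m$ by $o\mapsto j$. If $j=m'(i)$, let $m$ be obtained from $m'$ by replacing $i$ with $o$. We have $r_{ij}r_{oj}=r_{oj}r_{oi}$, since both sides are the class of the small diagonal times the same $3$-cycle. So $r_{m'}r_{oj}=r_mr_{oi}$ in this case. Now fix $m$ with $o\in I_m$, and put $K=I\setminus I_m$ and $L'=(I_m\setminus\{o\})\cup L$. The terms attached to $m$ add up to
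\[
r_m\Bigl(\omega(K|L')+\sum_{i\in K}r_{oi}\,\omega(K\setminus\{i\}|L'\cup\{i\})\Bigr)=r_m\,\omega(K|L'\cup\{o\}),
\]
by the induction hypothesis for $(K,\{o\},L')$. This is the required term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Both sides commute with base change, so let $\kk=\Z$. By faithfulness and freeness, relations can be checked in the rational polynomial representation.

\emph{Relations \textup{(R1)--(R3)}.} A class is fixed by $\tau_i$ if and only if it is fixed by $s_i$. Indeed, one direction follows from the formula for $\tau_i$, and the other from the fact that the image of $\tau_i+1$ is symmetric. Thus $\Lambda_\lambda\otimes\Q$ is the space of $\tau$-invariants of $\Sy_\lambda$. The full merge $\rM\colon\bP_n\to\bP_n^{\Sy_n}$ acts on invariants by $n!$, and $\rM\tau_i=\rM$ because $1_1*1_1=2\cdot1_2$. Hence $\rM=\sum_w\tau_w$. By associativity,
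\[
\rM_{a,b}=\sum_{w\in\Sy_{a+b}/(\Sy_a\times\Sy_b)}\tau_w.
\]
Let $\rX_{a,b}$ act by $\tau_w$, where $w$ exchanges the two blocks. Then (R1) and (R2) follow from identities in the symmetric group, from~\eqref{eq:wreath}, and from the Mackey formula for restriction and transfer. Relation (R3) follows from the projection formula. The last relation of (R2), with $(a',b')=(b,a)$, shows by induction that $\rX_{a,b}$ belongs to the integral Schur algebra.

\emph{Relation \textup{(R4)}.} Let $n=a+b$, $I=[1,a]$ and $J=[a+1,n]$, and let $v$ be invariant under $\Sy_I\times\Sy_J$. The left hand side sends $v$ to $\tau_w\,\omega(I|J)v$.

Fix $t$, put $I_0=[1,t]$ and $J_0=[n-t+1,n]$, and let $w_t$ be the permutation underlying the crossing in the $t$-th term. The pullback of $D_t$ to $C^n$ is $\sum_m\Delta_m$, where $m$ runs over the $t!$ bijections $I_0\to J_0$ and $\Delta_m=\prod_i\Delta_{i,m(i)}$. So the $t$-th term sends $v$ to
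\[
\frac1{t!^2(a-t)!(b-t)!}\sum_{m\colon I_0\simeq J_0}\ \sum_{g\in\Sy_b\times\Sy_a}\tau_g\tau_{w_t}\Delta_m\,\omega(I\setminus I_0|I_0)v.
\]
Let $\sigma_m$ be the product of the transpositions $(i\ m(i))$. Both $w\sigma_m$ and $w_t$ map $I_0\cup(J\setminus J_0)$ onto $[1,b]$, so they lie in the same coset of $\Sy_b\times\Sy_a$. Therefore
\[
\sum_{g\in\Sy_b\times\Sy_a}\tau_g\tau_{w_t}\Delta_m=\tau_w\sum_{g\in\Sy_I\times\Sy_J}\tau_gr_m.
\]
The group $\Sy_I\times\Sy_J$ permutes the matchings of size $t$ transitively, with stabilizers of order $t!(a-t)!(b-t)!$. Hence the $t$-th term sends $v$ to $\tau_w\sum_{|I_m|=t}r_m\,\omega(I\setminus I_m|I_m)v$. Now (R4) is Lemma~\ref{lm:matching} with $L=\varnothing$.

\emph{Surjectivity.} We have obtained a graded homomorphism to $\Sc_n^C$. Multiplication by $f_0*\omega f_1*\cdots$ is the composition of a split, the coupon $f_0\otimes\omega f_1\otimes\cdots$, and a merge. So the homomorphism is onto, by Theorem~\ref{thm:basis} and Proposition~\ref{prop:lattice}.

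\emph{Injectivity.} Filter $\mathcal W$ by giving weight $a$ to $\omega_a$ and weight $0$ to the other generators. By (R4) and $\rX_{b,a}\rX_{a,b}=\id$, the coupons $\omega_a$ slide through crossings in the associated graded category. This category is therefore symmetric monoidal, and we work in it.

Call a diagram \emph{normal} if it consists, from bottom to top, of splits, one coupon $\omega^lf$ on each strand, a permutation of the strands, and merges. The span of normal diagrams is stable under adding a generator on top. For a merge this is clear. Crossings and coupons slide down through the merges. A split moves below the merges by (R2), and then slides through the permutation and the coupons. Thus normal diagrams span.

By (R2), the strands leaving a given split, or entering a given merge, may be reordered at the cost of a Koszul sign. Two strands with the same endpoints and the same exponent $l$ can then be made adjacent and fused, since $\rM(\omega^lf\otimes\omega^lg)\rS=\omega^l(f*g)$ by (R3). So we may assume that for each $l$ at most one strand with exponent $l$ joins $\lambda_j$ to $\mu_i$, and that its label $f$ belongs to the basis of Lemma~\ref{lm:Sigma}. By Proposition~\ref{prop:lattice} and~\eqref{eq:rank}, the number of such diagrams in each degree equals the rank of $\Sc_{\mu\lambda}$ in that degree. A surjection from an abelian group with $r$ generators onto $\Z^r$ is bijective.
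\end{proof}

\begin{corr}
For every ring $\kk$, the algebra $\mathcal R_n^C=\Sc_{1^n,1^n}$ is isomorphic to $\mathfrak W_n(H^*(C,\kk))$.
\end{corr}
\begin{proof}
The relations of $\mathfrak W_n$ hold in $\mathcal R_n^C$ over $\Q$, hence over $\Z$, hence over $\kk$. The elements $\tau_wP$, with $P$ a monomial in $\bP_n$, span $\mathfrak W_n$. Their images form a basis by the proof above.
\end{proof}

\section{Semi-cuspidal algebras of quivers}\label{sec:quivers}

\subsection{Semistable representations}
Let $\Gamma$ be a finite quiver with vertex set $I$, and let $\theta\colon\Z^I\to\Z$ be linear. Semistability is defined by the slope $\theta(\beta)/|\beta|$. Thus a representation with $\theta(\dim M)=0$ is semistable if $\theta(\dim M')\le0$ for all $M'\subset M$. We include a proof of the following lemma in order to have it with arbitrary coefficients; compare~\cite{AB,FR}.

\begin{lm}\label{lm:HN}
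The group $H^*_{G_\beta}(E_\beta^\sst,\Z)$ is free. For every $\kk$, the restriction $H^*_{G_\beta}(E_\beta)\to H^*_{G_\beta}(E_\beta^\sst)$ is onto. Its kernel is spanned by the images of the merges $\rM_d^{(\beta)}$, where $d\ne(\beta)$ runs over Harder--Narasimhan types.
\end{lm}
\begin{proof}
By~\cite[\S 3]{Rei}, one obtains $E_\beta$ from $E_\beta^\sst$ by adding the Harder--Narasimhan strata $S_d$ one at a time, in such a way that all intermediate unions are open. Moreover, the open subset of $Y_d$ where all subquotients are semistable maps isomorphically onto $S_d$. Since $Y_d$ is irreducible, it maps into the closure of $S_d$, and this open subset is the whole preimage of $S_d$.

The equivariant cohomology of $S_d$ is $H^*_{L_d}(\prod_iE^\sst_{d_i})$. The weights of $A_d$ in its normal bundle are non-zero restrictions of roots of $GL_{|\beta|}$. By Lemma~\ref{lm:AB} all Gysin maps are injective, so restriction is onto for every $\kk$. In particular, $H^*_{G_\beta}(E_\beta^\sst,\mathbb F_p)$ is even for all $p$, which implies freeness over $\Z$. By the K\"unneth formula, every class on $S_d$ now extends to $Y_d$. Given a class vanishing on $E^\sst_\beta$, we can therefore subtract merges to make it vanish on each intermediate union in turn.
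\end{proof}

Fix $\alpha$ with $\theta(\alpha)=0$. Let $\Sc(\alpha)=\Sc(G_\alpha,E_\alpha)$ be the quiver Schur algebra of~\cite{Prz}, and put $\Sc^\sst(\alpha)=\Sc(G_\alpha,E_\alpha^\sst)$. Call a composition $\lambda$ of $\alpha$ \emph{unstable} if $\theta(\lambda_1+\dots+\lambda_i)>0$ for some $i$, and \emph{balanced} if $\theta(\lambda_i)=0$ for all $i$. Put
\[
\Sc^\theta(\alpha)=\Sc(\alpha)/(e_\lambda:\lambda\text{ unstable}),\qquad e=\sum_{\lambda\text{ balanced}}e_\lambda.
\]
Restriction to the part of the Steinberg variety over $E_\alpha^\sst$ respects convolution. If $\lambda$ is unstable, no point of $Y_\lambda$ lies over $E_\alpha^\sst$. If $\lambda$ is balanced, the part of $Y_\lambda$ over $E_\alpha^\sst$ is the variety $Y_\lambda$ of the pair $(G_\alpha,E_\alpha^\sst)$. The varieties of this pair are empty for all other $\lambda$. We thus obtain a homomorphism
\[
\mathrm{res}\colon e\Sc^\theta(\alpha)e\to\Sc^\sst(\alpha).
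\]

\begin{thm}\label{thm:ss}
The map $\mathrm{res}$ is an isomorphism over every ring $\kk$. Both $\Sc^\sst(\alpha)$ and its faithful polynomial representation are free over $\kk$, and are obtained from $\Z$ by base change.
\end{thm}
\begin{proof}
The second claim follows from Lemma~\ref{lm:HN} and Theorems~\ref{thm:faithful} and~\ref{thm:basis}. For the first, we compare the decompositions of Theorem~\ref{thm:basis} on the two sides. Let $\mu,\lambda$ be balanced faces, viewed as ordered partitions of the set of basis vectors. Let $B_{ij}$ be the intersection of the $i$-th part of $\mu$ with the $j$-th part of $\lambda$, and $\alpha_{ij}$ its dimension vector. We write $H_{\mu\lambda}$ and $H^\sst_{\mu\lambda}$ for the rings attached to $E_\alpha$ and $E_\alpha^\sst$.

Suppose first that $\theta(\alpha_{ij})\ne0$ for some $i,j$. Then no direct sum of representations of dimensions $\alpha_{ij}$ is semistable, so $H^\sst_{\mu\lambda}=0$. Choose $p,q$ with $\sum_{i\le p,\,j\le q}\theta(\alpha_{ij})\ne0$. If this sum is positive, let $O=\{(i,j):i\le p\text{ and }j\le q\}$. Otherwise let $O=\{(i,j):i\le p\text{ or }j\le q\}$. Since $\theta$ vanishes on all row and column sums, in both cases $\sum_{(i,j)\in O}\theta(\alpha_{ij})>0$. The set $O$ is downward closed for the product order, so this order has a linear extension which begins with $O$. Listing the non-empty sets $B_{ij}$ accordingly, we get an unstable face $\nu$. It lies between $\mu$ and $\lambda$, and $A_\nu=A_{\mu\lambda}$. Choose a gallery through $\nu$. Then all elements $\Psi^f_{\mu\lambda}$ vanish in $\Sc^\theta(\alpha)$.

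Now suppose that all $\theta(\alpha_{ij})$ vanish. The parts of any face in a gallery are unions of sets $B_{ij}$, so all these faces are balanced. Hence $\mathrm{res}(\Psi^f_{\mu\lambda})=\Psi^{\bar f}_{\mu\lambda}$, where $f\mapsto\bar f$ is the restriction $H_{\mu\lambda}\to H^\sst_{\mu\lambda}$. This restriction is onto by Lemma~\ref{lm:HN}. Let $\nu$ be the marked face, and assume $\bar f=0$. By the same lemma and the projection formula, $f\in\Sc_{\nu\nu}$ is a sum of elements $\rM_{\nu'}^\nu\,g\,\rS_\nu^{\nu'}$, where $\nu'$ is obtained by replacing one part of $\nu$ by a non-trivial Harder--Narasimhan type. Such $\nu'$ is unstable. Thus the image of $\Psi^f_{\mu\lambda}$ in $\Sc^\theta(\alpha)$ depends only on $\bar f$.

Combining the two cases, we get a surjection $\bigoplus_wH^\sst_{\mu,w\lambda}\to e_\mu\Sc^\theta(\alpha)e_\lambda$. Its composition with $\mathrm{res}$ is the bijection of Theorem~\ref{thm:basis} for $E_\alpha^\sst$. Hence both maps are bijective.
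\end{proof}

\subsection{Comparison with KLR algebras}
From now on $\Gamma$ is acyclic. Let $R(\alpha)$ be its KLR algebra as in~\cite[\S 7.1]{MM}. Let $C^\theta(\alpha)$ be the quotient of $R(\alpha)$ by the idempotents $1_\ui$ of those words which have a prefix with $\theta>0$.

Number the vertices $i_1,i_2,\dots$ so that the target of each arrow precedes its source. Every representation of dimension $\beta$ has a unique flag of divided power type $\ui_\beta=(i_1^{(\beta_{i_1})},i_2^{(\beta_{i_2})},\dots)$. Hence $Y_\lambda\simeq Y_{\ui_\lambda}$, where $\ui_\lambda$ is the concatenation of the words $\ui_{\lambda_j}$. By~\cite[\S 7.6]{MM}, the convolution algebra of flags of divided power types is $\bigoplus_{\ui,\mathbf j}1_\ui R(\alpha)1_{\mathbf j}$, where $1_\ui$ are the divided power idempotents. This holds over $\Z$, and hence over any ring. Therefore
\[
\Sc(\alpha)\simeq\bigoplus_{\mu,\lambda}1_{\ui_\mu}R(\alpha)1_{\ui_\lambda},\qquad
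\Sc^\theta(\alpha)\simeq\bigoplus_{\mu,\lambda}1_{\ui_\mu}C^\theta(\alpha)1_{\ui_\lambda}.
\]
For the second isomorphism, note that words are particular compositions, and that for unstable $\lambda$ the idempotent $1_{\ui_\lambda}$ is a summand of the idempotent of an unstable word.

Let $\Gamma=(1\rightrightarrows0)$ and $\theta(\beta)=\beta_1-\beta_0$. Then $C^\theta(n\delta)$ is the algebra $C(n\delta)$ of~\cite{MM}, and $e\Sc^\theta(n\delta)e=eC(n\delta)e$. Semistable representations and their balanced flags correspond to torsion sheaves on $\mathbb P^1$ and their flags~\cite[\S 8.5]{MM}. The algebra $\widetilde\Sc_n^\Z$ of~\cite[\S 8.10]{MM} is the image of $\mathrm{res}$ over $\Z$. Its module $\widetilde P_n^\Z$ is the direct sum, over balanced $\lambda$, of the images of the restriction maps $H^*_{G_{n\delta}}(Y_\lambda,\Z)\to\bP_n$. One puts $\widetilde\Sc_n^\kk=\widetilde\Sc_n^\Z\otimes\kk$ and $\widetilde P_n^\kk=\widetilde P_n^\Z\otimes\kk$.

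\begin{corr}[{conjectured in~\cite[\S 8.10]{MM}}]\label{cor:conj}
For every ring $\kk$, the representation $\widetilde P_n^\kk$ of $\widetilde\Sc_n^\kk$ is faithful.
\end{corr}
\begin{proof}
By Theorem~\ref{thm:ss}, $\widetilde\Sc_n^\Z$ is the integral Schur algebra of $\mathbb P^1$. By Lemma~\ref{lm:HN} and the injectivity of $\Lambda_\lambda\to\bP_n$, the module $\widetilde P_n^\Z$ is its polynomial representation. Both commute with base change, so Theorem~\ref{thm:faithful} applies.
\end{proof}

\subsection{Affine quivers}
Let $\Gamma$ be acyclic of affine type, with minimal imaginary root $\delta$. Let $\theta=\langle\delta,-\rangle$ be the defect, where $\langle-,-\rangle$ is the Euler form. We use the following facts from~\cite{DR}. The semistable representations with $\theta=0$ are the regular ones. They form a uniserial abelian category, which is a direct sum of tubes. Infinitely many tubes are homogeneous, that is, equivalent to the category of nilpotent matrices, with simple object of dimension $\delta$. The dimension vectors of the remaining simple regular representations are real roots smaller than $\delta$, and together with $\delta$ they span $\ker\theta$ over $\Q$. By~\cite{GL}, regular representations correspond under a tilting equivalence to torsion sheaves on an orbifold projective line.

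\begin{thm}\label{thm:affine}
For every $\alpha\in\ker\theta$ and every ring $\kk$, the algebra $C^\theta(\alpha)$ is Morita equivalent to $\Sc^\sst(\alpha)$. In particular, its center is $H^*_{G_\alpha}(E_\alpha^\sst,\kk)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:ss} and Corollary~\ref{cor:center}, we must show that the idempotents $1_{\ui_\lambda}$, with $\lambda$ balanced or unstable, generate the unit ideal of $R(\alpha)$. Over $\Z$, the quotient by this ideal has finitely generated graded pieces. So it suffices to treat $\kk=\mathbb F_p$. If the quotient is non-zero, it has a non-zero finite-dimensional module $L$.

Let $\fn$ be the positive part of the affine Lie algebra of $\Gamma$, and $U$ its enveloping algebra. Write $u_\ui\in U$ for the monomial in divided powers of the Chevalley generators attached to $\ui$. By the categorified Serre relations~\cite{KL,Rou}, there is a linear form on $U_\alpha$ with $u_\ui\mapsto\dim1_\ui L$. It is non-zero, and vanishes on $u_{\ui_\lambda}$ whenever $\lambda$ is balanced or unstable. We get a contradiction by showing that these monomials span $U_\alpha$.

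The unstable monomials span a two-sided ideal of the algebra $\bigoplus_{\theta(\beta)=0}U_\beta$. Let $B$ be the quotient, and $B_+$ its augmentation ideal. We need to prove that the elements $b_\beta=u_{\ui_\beta}$ generate $B$, or equivalently that they span $B_+/B_+^2$.

Write $\fn=\fn_+\oplus\fn_0\oplus\fn_-$ according to the sign of $\theta$. Since $U=U(\fn_+)U(\fn_0)U(\fn_-)$, the map $U(\fn_0)\to B$ is onto. Thus $B_+/B_+^2$ is a quotient of $\fn_0/[\fn_0,\fn_0]$. Let $\beta\in\ker\theta$ be a positive real root, and suppose that the indecomposable representation of dimension $\beta$ is not simple regular. Then its regular socle has a real dimension vector $\gamma$, and $\beta-\gamma$ is a root. By $\mathfrak{sl}_2$-theory, $\fn_\beta=[\fn_\gamma,\fn_{\beta-\gamma}]\subset[\fn_0,\fn_0]$. Next, the loop realization identifies $\fn_{n\delta}$ with $\C^I/\C\delta$. For a real root $0<\gamma<\delta$, the bracket $[\fn_\gamma,\fn_{n\delta-\gamma}]$ is the line spanned by $\gamma$. So $[\fn_0,\fn_0]$ contains a hyperplane of $\fn_{n\delta}$. We conclude that the weight spaces of $B_+/B_+^2$ have dimension at most $1$, and vanish unless the weight is $n\delta$ or a real simple regular root.

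It remains to check that $b_\beta\notin B_+^2$ for these weights. There is a homomorphism from $U$ to the Hall algebra of constructible functions, which sends $u_\ui$ to the function given by the Euler characteristic of the variety of flags of type $\ui$; see~\cite[\S 10]{Lus}. After restriction to regular representations it descends to a homomorphism on $B$, which sends $b_\beta$ to the constant function $1$. Elements of $B_+^2$ vanish at a simple regular representation, and this settles the real roots. For $n\delta$, restrict further to a homogeneous tube. Its Hall algebra at $q=1$ is the ring of symmetric functions, with characteristic functions corresponding to monomial symmetric functions~\cite[III.3]{Mac2}. Thus $b_{n\delta}$ goes to the complete symmetric function of degree $n$, which is not a polynomial in symmetric functions of smaller degree.
\end{proof}

\begin{rmq}\label{rmq:notfull}
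Some condition on $\theta$ is necessary here. For the Kronecker quiver and the negative of the defect, no representation of dimension $n\delta$ is semistable. On the other hand $C^{-\theta}(n\delta)\simeq C^\theta(n\delta)\ne0$, since the KLR algebra is symmetric in the two vertices.
\end{rmq}

\end{document}
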